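\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\donerk}{\hfill$\diamondsuit$\smallskip}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\GL}{GL}
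\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{The kernel on homology in Quillen's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with no nontrivial normal $p$-subgroup. Quillen's conjecture, now a theorem, says that the rational homology of the poset $\A_p(G)$ is nonzero. We determine, for every prime, the kernel of the action of $G$ on this homology. For $p\geq 7$, an element acts trivially on homology only if it centralizes every element of order $p$. Consequently only finitely many such groups, centerless and generated by elements of order $p$, have a Quillen poset of any given homotopy type. Both statements fail for $p=2,3,5$, but for all primes they hold after passing to a canonical subgroup with the same homotopy type. We also obtain a lower bound for the dimension of the homology, which is attained for $p=2$ and for all Mersenne primes.
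\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Segev \cite{Segev}, and then Piterman and Smith \cite{PS22}, approached Quillen's conjecture through the kernel of a group on its components. This article is about another kernel: that of the action on the homology which the conjecture provides. We begin with a summary.

\medskip

Let $G$ be a finite group and $p$ a prime. Write $\A_p(G)$ for the poset of nontrivial elementary abelian $p$-subgroups, $b(G)$ for the total dimension of its reduced rational homology, and $\Omega(G)$ for the subgroup generated by the elements of order $p$. The conjecture asserts that $b(G)\neq 0$ when $O_p(G)=1$. It does not say how much of $G$ the homology detects.

The poset depends only on $\Omega(G)$, and $C_G(\Omega(G))$ acts trivially on it. We show that nothing else is lost on passing to homology, provided that the following mild condition holds:

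\medskip
\noindent
(R)\quad Either $p\geq 7$; or $p=5$ and $G$ has no component $\Sz(32)$; or $G$ is $p$-solvable.

\begin{corollary}[Faithfulness]\label{cor:faithful}
Assume $O_p(G)=1$ and {\rm (R)}. An element of $G$ acts trivially on $\tH_*(\A_p(G),\QQ)$ if and only if it centralizes every element of order $p$ in $G$.
\end{corollary}

Thus the homology is a faithful module for $G/C_G(\Omega(G))$, just as the Steinberg module is faithful for a simple group of Lie type. This turns a non-vanishing theorem into a finiteness theorem:

\begin{corollary}[Finiteness]\label{cor:finite}
Assume $O_p(G)=1$ and {\rm (R)}. Then $|G:C_G(\Omega(G))|$ divides $(2b(G))!$.

In particular, fix a finite complex $X$. Up to isomorphism there are only finitely many pairs $(G,p)$ with $p\geq 7$, $G=\Omega(G)\neq 1$ and $O_p(G)=Z(G)=1$, such that $\A_p(G)$ has the homotopy type, or even just the total Betti number, of $X$.
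\end{corollary}

The bound $p\geq 7$ cannot be lowered. For each of $p=2,3,5$, infinitely many such groups share one homotopy type (Example~\ref{ex:small}). However, the failure can always be removed by passing to a subgroup:

\begin{corollary}\label{cor:all}
Let $p$ be any prime, and assume $O_p(G)=1$. There is a characteristic subgroup $G^\circ$ of $G$ such that $\A_p(G^\circ)\subseteq\A_p(G)$ is a homotopy equivalence, and $G^\circ/Z(G^\circ)$ acts faithfully on $\tH_*(\A_p(G),\QQ)$.
\end{corollary}

The method also gives estimates. Throughout the article we put
\[ \theta:=\frac{\log p}{\log (p+1)} . \]

\begin{corollary}\label{cor:bounds}
Assume $O_p(G)=1$.
\begin{enumerate}
\item If $G$ is $p$-solvable and has exactly $n$ maximal elementary abelian $p$-subgroups, then $b(G)\geq n^{\theta}$.
\item Under {\rm (R)}, every $x\in G$ of order $p$ satisfies $b(G)\geq |O_{p'}(G):C_{O_{p'}(G)}(x)|^{\theta}$.
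\end{enumerate}
\end{corollary}

\noindent
Equality holds in both parts for infinitely many groups if $p=2$ or $p$ is a Mersenne prime (Example~\ref{ex:sharp}).

\medskip

We now give the background, and then the general theorem behind these corollaries.

Quillen \cite{Qui78} showed that $\A_p(G)$ is contractible if $O_p(G)\neq 1$. He conjectured the converse, and proved it for solvable groups. Aschbacher and Kleidman \cite{AK90} treated almost simple groups. Later work concentrated on the homological form

\medskip
\noindent
(H-QC)\quad If $O_p(G)=1$, then $\tH_*(\A_p(G),\QQ)\neq 0$.
\medskip

\noindent
For odd $p$ this follows from the work of Aschbacher and Smith \cite{AS93}, Piterman and Smith \cite{PS24}, and D\'iaz Ramos \cite{DR}. For $p=2$, a series of eliminations, including \cite{PS22} and ending with \cite{Pit26}, left only certain classical components. These are treated in the preprint \cite{OAI}. So we may quote:

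\begin{theorem}[\cite{AS93,PS24,DR,Pit26,OAI}]\label{thm:QC}
Every finite group satisfies {\rm (H-QC)} at every prime.
\end{theorem}

Our description of the kernel uses the following subgroups.

\begin{definition}\label{def:active}
Assume $O_p(G)=1$, and set $K:=O_{p'}(G)$ and $C:=C_G(K)$. Call $E\in\A_p(G)$ \emph{active} if
\[ E\cap C=1 \qquad\text{and}\qquad O_p(C_C(E))=1 . \]
Let $\Lambda$ be the subgroup generated by the active subgroups, and set $G^\circ:=C\Lambda$. Let $\Ker(G)$ be the kernel of the conjugation action of $G$ on $\tH_*(\A_p(G),\QQ)$.
\end{definition}

Several of our tools have earlier sources.
\begin{itemize}
\item Section~\ref{sec:webb} rests on Webb's theorem on orbit spaces \cite{Webb,Symonds}. The result there is a rational counterpart of a vanishing theorem of Jackowski, McClure and Oliver \cite[Prop.~6.1]{JMO}.
\item Propagating a top-dimensional cycle is due to Aschbacher and Smith \cite{AS93}. Deleting the inactive overgroups beforehand is due to Piterman \cite{Pit21}.
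\item Cycles built from commuting subgroups appear in \cite{DR18,DRM}.
\item Section~\ref{sec:large} proves the form we need of the ``nonconical complements'' of \cite[Sec.~2]{AS93}. Examples like those in Section~\ref{sec:small} appear in \cite{PSV}.
\end{itemize}
The propagation arguments in those papers aim at one nonzero class. Here we propagate entire $K$-modules, from all maximal active subgroups at once, and we force a prescribed normal subgroup to act nontrivially on them.

The limits of the article should be stated plainly. Theorem~\ref{thm:QC} is an input and is not reproved, and for $p=2$ it rests on preprints. For $p=2,3$ we do not list the components which cause $\Omega(G)\nleq G^\circ$. The factorial in Corollary~\ref{cor:finite} is just Minkowski's bound, and we do not claim that it is close to the truth.

Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $p$ be any prime, and assume $O_p(G)=1$. With the notation of Definition~\ref{def:active}:
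\begin{enumerate}
\item The inclusion $\A_p(G^\circ)\subseteq\A_p(G)$ is a homotopy equivalence.
\item $\Ker(G)=C_K(\Lambda)=C_K(G^\circ)$.
\item If $G$ has $n$ maximal active subgroups, then $b(G)\geq n^\theta$.
\item Under {\rm (R)}, if $x\in G-C$ has order $p$, then some element of $Cx$ generates an active subgroup. In particular $\Omega(G)\leq G^\circ$.
\end{enumerate}
\end{theorem}

\section{Notation and preliminaries}

All groups and posets are finite, and simple groups are non-abelian. Homology has rational coefficients. Reduced homology is augmented, so that $\tH_{-1}(\emptyset)=\QQ$. In the join $X*Y$ of two posets, every element of $X$ lies below every element of $Y$. Up to the usual shift of degrees, $\tH_*(X*Y)=\tH_*(X)\otimes\tH_*(Y)$.

If $\E$ is an antichain in a poset $X$, then $X$ is obtained from $X-\E$ by attaching a cone on the link of each member of $\E$. Hence there is a natural isomorphism
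\begin{equation}\label{eq:antichain}
H_n(X,X-\E)\ \cong\ \bigoplus_{E\in\E}\tH_{n-1}(X_{<E}*X_{>E}).
\end{equation}

\begin{remark}[The inflation]\label{rk:inflation}
For $N\normal G$, let $\N:=\{A\in\A_p(G):A\cap N\neq 1\}$. The map $A\mapsto A\cap N$ is a $G$-equivariant homotopy equivalence $\N\to\A_p(N)$. If $E\in\A_p(G)-\N$, it restricts to an $N_G(E)$-equivariant homotopy equivalence
\[ \N_{>E}\longrightarrow\A_p(C_N(E)), \]
with homotopy inverse $B\mapsto EB$. Both claims follow from $A\cap N\leq A$ and $E(A\cap N)\leq A$; see \cite{SW} and \cite[Sec.~2]{PS22}.
\donerk
\end{remark}

\begin{lemma}\label{lem:delete}
Let $N\normal G$, and let $\mathcal{I}$ be the set of $E\in\A_p(G)-\N$ with $O_p(C_N(E))=1$. Then $\mathcal{I}$ is closed under taking nontrivial subgroups, and $\N\cup\mathcal{I}\subseteq\A_p(G)$ is a homotopy equivalence. In particular, if $\mathcal{I}=\emptyset$, then $\A_p(N)\subseteq\A_p(G)$ is a homotopy equivalence.
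\end{lemma}

\begin{proof}
Let $1\neq F\leq E$ with $E\notin\N$, and suppose $Q:=O_p(C_N(F))\neq 1$. The $p$-group $E$ normalizes $Q$, so $C_Q(E)$ is a nontrivial normal $p$-subgroup of $C_N(E)$. This gives the first claim.

Now delete the subgroups outside $\N\cup\mathcal{I}$ in order of decreasing rank. By the first claim, when $E$ is deleted its upper link is $\N_{>E}\simeq\A_p(C_N(E))$. This is contractible, so no deletion changes the homotopy type.
\end{proof}

We use standard facts on coprime action and on $F^*$ from \cite{Asc}. Let a nontrivial elementary abelian $p$-group $E$ act on a $p'$-group $K$. Then $E$ leaves invariant a Sylow subgroup of $K$ for each prime. Also $K$ is generated by the subgroups $C_K(H)$ with $|E:H|=p$. If $e\in E$ centralizes $F^*(K)$, then $[K,e]\leq F^*(K)$, so $[K,e]=[K,e,e]=1$.

We also need Thompson's $A\times B$ lemma: if $A\times B$ acts on a $q$-group $Q$, where $A$ is a $q'$-group, $B$ is a $q$-group, and $A$ centralizes $C_Q(B)$, then $A$ centralizes $Q$.

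Apart from Theorem~\ref{thm:QC}, the classification of finite simple groups enters only through the next remark.

\begin{remark}[Automorphisms of simple groups]\label{rk:cfsg}
Let $L$ be simple. The following facts are in \cite[Secs.~2.5, 4.9, 5.2, 5.3, 7.1]{GLS}.

(i) If $p\nmid|L|$, then $\Aut(L)$ has cyclic Sylow $p$-subgroups.

\smallskip\noindent
Now let $p\geq 5$, and let $\alpha\in\Aut(L)-\Inn(L)$ have order $p$. Then $L$ is of Lie type, over $\mathbb{F}_q$ say, and $\Aut(L)/\Inndiag(L)$ has cyclic Sylow $p$-subgroups.

(ii) If $\alpha\in\Inndiag(L)$, then $L=\PSL_n^\epsilon(q)$ with $p\mid (n,q-\epsilon)$. Here $\epsilon=+1$ denotes the linear groups and $\epsilon=-1$ the unitary groups.

(iii) Otherwise $\alpha$ is a field automorphism and $q=q_0^p$. Moreover $L_0\leq C_L(\alpha)$ and $C_{\Inndiag(L)}(\alpha)=\Inndiag(L_0)$, where $L_0$ is the adjoint group of the same type over $\mathbb{F}_{q_0}$. The centralizer of $L_0$ in $\Inndiag(L_0)$ is trivial. The group $\Inndiag(L_0)$ is almost simple unless $L_0$ is $A_1(2)$, $A_1(3)$, ${}^2A_2(2)$ or ${}^2B_2(2)$. It is a $\{2,3\}$-group in the first three cases, and has order $20$ in the last.
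\donerk
\end{remark}

\section{Discussion: normal subgroups of order divisible by \texorpdfstring{$p$}{p}}\label{sec:webb}

We first reduce the problem to $O_{p'}(G)$. If $p$ divides the order of a group $J$, then the orbit space $|\A_p(J)|/J$ is rationally acyclic \cite{Webb}, and even contractible \cite{Symonds}. Equivalently,
\begin{equation}\label{eq:webb}
\tH_*(\A_p(J))^J=0 .
\end{equation}
This extends from a group to its normal subgroups:

\begin{proposition}\label{prop:webb}
If $N\normal G$ and $p$ divides $|N|$, then $\tH_*(\A_p(G))^N=0$.
\end{proposition}

\begin{proof}
Let $X_i$ consist of $\N$ together with the members of $\A_p(G)-\N$ of rank at most $i$. By Remark~\ref{rk:inflation} and \eqref{eq:webb}, $\tH_*(X_0)^N=0$. For $i\geq 1$, \eqref{eq:antichain} and Remark~\ref{rk:inflation} give, up to a shift of degrees,
\[ H_*(X_i,X_{i-1})\cong\bigoplus_E\ \tH_*(\A_p(E)-\{E\})\otimes\tH_*(\A_p(C_N(E))), \]
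where $E$ runs over $X_i-X_{i-1}$. The group $N$ permutes these summands.

Since $[N_N(E),E]\leq N\cap E=1$, the stabilizer of the $E$-summand is $C_N(E)$. It acts trivially on the first tensor factor. As $E$ is a $p$-group, $|C_N(E)|\equiv|N|\equiv 0\pmod p$. So by \eqref{eq:webb}, $C_N(E)$ has no nonzero fixed vector in the second factor. Hence $H_*(X_i,X_{i-1})^N=0$. Taking $N$-fixed points is exact over $\QQ$, so the result follows by induction on $i$.
\end{proof}

\begin{corollary}\label{cor:coprime}
If $O_p(G)=1$, then $\Ker(G)\leq O_{p'}(G)$.
\end{corollary}

\begin{proof}
The homology is nonzero by Theorem~\ref{thm:QC}, and the normal subgroup $\Ker(G)$ fixes all of it. So $p\nmid|\Ker(G)|$ by Proposition~\ref{prop:webb}.
\end{proof}

It remains to find which elements of $K=O_{p'}(G)$ act trivially. Theorem~\ref{thm:QC} alone cannot decide this, because all of the homology it provides might come from $C_G(K)$.

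\section{The method: propagating modules from active subgroups}

In this section $O_p(G)=1$, and $K$ and $C$ are as in Definition~\ref{def:active}. Let $E$ be an active subgroup of rank $r$. Then $E$ is a Sylow $p$-subgroup of $KE$, so $\A_p(KE)$ has dimension $r-1$. We set
\[ M(K,E):=\tH_{r-1}(\A_p(KE)), \qquad D_E:=C_C(E)=C_G(KE). \]
Thus $M(K,E)$ is the $K$-module of top-dimensional cycles. Both objects depend only on the $K$-class $E^K$ of $E$.

\begin{proposition}\label{prop:propagate}
There is an injective homomorphism of $K$-modules
\[ \bigoplus_E\ M(K,E)\otimes\tH_*(\A_p(D_E))\ \longrightarrow\ \tH_*(\A_p(G)). \]
Here $E$ runs over representatives for the $K$-classes of maximal active subgroups, and $K$ acts trivially on the second tensor factors.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:delete} with $N=C$. Then $\mathcal{I}$ is the set of active subgroups, and we may replace $\A_p(G)$ by $X:=\N\cup\mathcal{I}$. Let $\E$ be the antichain of maximal active subgroups. Fix $E\in\E$, of rank $r$, and write $D:=D_E$.

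\smallskip\noindent
\emph{Step 1: a product subposet.} Let $Y$ be the set of nontrivial products $FB$, with $F\in\A_p(KE)\cup\{1\}$ and $B\in\A_p(D)\cup\{1\}$. Since $E$ is faithful on $K$, the group $KE\cap D=Z(KE)$ has order prime to $p$. Hence $F=FB\cap KE$ and $B=FB\cap D$, so $Y$ is ordered coordinatewise.

If $B\neq 1$, then $FB\in\N$. If $B=1$, then $F$ lies in a $K$-conjugate of $E$, and so is active. Thus $Y$ is a $K$-invariant subposet of $X$, and $Y\cap\E=E^K$.

Let $J:=\A_p(KE)*\A_p(D)$. Define $\varphi:Y\to J$ by $\varphi(FB)=B$ if $B\neq 1$, and $\varphi(F)=F$. This map is order-preserving and $K$-equivariant. The preimage of $J_{\leq F}$ is $\A_p(F)$, which is contractible. The preimage of $J_{\leq B}$ is contracted by $FB'\leq FB\geq B$. By Quillen's fiber lemma \cite[Prop.~1.6]{Qui78}, $\varphi$ is a homotopy equivalence. We obtain a $K$-map
\[ \iota_E:\ M(K,E)\otimes\tH_*(\A_p(D))\ \subseteq\ \tH_*(J)\ \cong\ \tH_*(Y)\ \longrightarrow\ \tH_*(X). \]

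\smallskip\noindent
\emph{Step 2: the module injects into $H_*(Y,Y-E^K)$.} The poset $\A_p(KE)-E^K$ has dimension $r-2$. So $M(K,E)$ injects into $H_{r-1}(\A_p(KE),\A_p(KE)-E^K)$. By the K\"unneth formula, $M(K,E)\otimes\tH_*(\A_p(D))$ injects into $H_*(J,J-E^K)$. Since $\varphi$ maps $Y-E^K$ into $J-E^K$, this injection factors through $H_*(Y,Y-E^K)$.

\smallskip\noindent
\emph{Step 3: passing to $X$.} Let $E'\in E^K$. Its lower links in $Y$ and in $X$ coincide. Its upper link in $Y$ is $\{E'B:B\in\A_p(D)\}$. Its upper link in $X$ is $\N_{>E'}$, because $E'$ is maximal active. By Remark~\ref{rk:inflation}, the inclusion between these upper links is a homotopy equivalence.

By \eqref{eq:antichain}, $H_*(Y,Y-E^K)$ therefore maps isomorphically onto the sum of those summands of $H_*(X,X-\E)$ which are indexed by $E^K$. Different $K$-classes index disjoint sets of summands. Together with Step~2, this shows that the sum of the maps $\iota_E$, followed by $\tH_*(X)\to H_*(X,X-\E)$, is injective.
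\end{proof}

\section{Cycles for a coprime action, and the kernel for all primes}

We now study the modules $M(K,E)$. In the next two results, $E$ is any elementary abelian $p$-group of rank $r\geq 1$ acting faithfully on a $p'$-group $K$. Also $K_1$ is an $E$-invariant normal subgroup of $K$ with $[K_1,E]\neq 1$.

\begin{lemma}\label{lem:commuting}
There are pairwise commuting $E$-invariant subgroups $T_1,\dots,T_r$ of $K$, with $T_1\leq K_1$, such that the subgroups $H_i:=C_E(T_i)$ have index $p$ in $E$ and intersect trivially.
\end{lemma}

\begin{proof}
We first pass to a nilpotent subgroup. Take a component $L$ from each $E$-orbit of components of $K$, and let $B:=N_E(L)$. By Remark~\ref{rk:cfsg}(i), $|B:C_B(L)|\leq p$. The $B$-invariant Sylow subgroups of $L$ generate $L$. So one of them, say $R\neq 1$, satisfies $C_B(R)=C_B(L)$. As $L$ is perfect, $R\nleq Z(L)$.

Let $S$ be the product of $F(K)$ and the $E$-conjugates of all these subgroups $R$. Each component receives exactly one conjugate, so $S$ is a central product of nilpotent groups. Thus $S$ is nilpotent and $E$-invariant.

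Suppose that $e\in E$ centralizes $S$. It fixes a non-central element of each component, so it normalizes each component. By the choice of $R$ it then centralizes each component. So $e$ centralizes $F^*(K)$, and $e=1$. Next, $F(K_1)\leq F(K)$, and the components of $K_1$ are components of $K$. So the same argument shows that an element of $E$ centralizing $S\cap K_1$ centralizes $K_1$. Hence $E$ is faithful on $S$, and acts nontrivially on $S\cap K_1$.

We choose the $T_i$ inside $S$, one at a time. Suppose that $T_1,\dots,T_j$ have been chosen, where $0\leq j<r$. Put
\[ E^{(j)}:=H_1\cap\dots\cap H_j, \qquad S^{(j)}:=C_S(T_1\cdots T_j). \]
Assume that $|E:E^{(j)}|=p^j$, and that $E^{(j)}$ is faithful on $S^{(j)}$. This holds for $j=0$, where $E^{(0)}=E$ and $S^{(0)}=S$.

Choose a Sylow subgroup $Q$ of $S^{(j)}$ not centralized by $E^{(j)}$; when $j=0$, choose instead such a Sylow subgroup of $S\cap K_1$. Say $Q$ is a $q$-group. It is $E$-invariant. By coprime generation, there is a subgroup $H_{j+1}$ of index $p$ in $E$ such that $E^{(j)}$ does not centralize $T_{j+1}:=C_Q(H_{j+1})$. Then $C_E(T_{j+1})=H_{j+1}$, and $|E:E^{(j+1)}|=p^{j+1}$.

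Finally, let $e\in E^{(j+1)}$ centralize $S^{(j+1)}$. Then $e$ centralizes $O_{q'}(S^{(j)})$, which lies in $S^{(j+1)}$. By the $A\times B$ lemma for $\gen{e}\times T_{j+1}$, it also centralizes $O_q(S^{(j)})$. Hence $e=1$, and the induction continues.
\end{proof}

\begin{proposition}\label{prop:cycles}
The group $K_1$ acts nontrivially on $M:=\tH_{r-1}(\A_p(KE))$, and
\[ \dim M\geq|E^K|^{\theta}. \]
\end{proposition}

\begin{proof}
Take $T_i$ and $H_i$ from Lemma~\ref{lem:commuting}, and let $E_i:=\bigcap_{j\neq i}H_j$. Then $E=E_1\times\dots\times E_r$, and the groups $T_iE_i$ commute pairwise. Let $\Sigma_i$ be the set of $T_i$-conjugates of $E_i$, and $m_i:=|\Sigma_i|$. We have $m_i>1$, so Sylow's theorem gives $m_i\geq p+1$.

Consider the nontrivial products $F_1\cdots F_r$ with $F_i\in\Sigma_i\cup\{1\}$. The projection $KE\to E$ is injective on such a product, and a nontrivial $F_i$ is recovered as the preimage of $E_i$. So these products form a subposet of $\A_p(KE)$ isomorphic to the face poset of the simplicial join of the discrete sets $\Sigma_i$. In particular $\Sigma:=\Sigma_1\times\dots\times\Sigma_r$ embeds in $E^K$.

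Given functions $w_i:\Sigma_i\to\QQ$, each with sum zero, the product $w_1\otimes\dots\otimes w_r$ is a top cycle of this join. Its barycentric subdivision is a cycle $z(w)\in M$. In this cycle the flag
\[ F_1<F_1F_2<\dots<F_1\cdots F_r \]
has coefficient $w_1(F_1)\cdots w_r(F_r)$.

The group $T_1$ is transitive on $\Sigma_1$ and acts trivially on the other $\Sigma_i$. Hence it moves $z(w)$ whenever all the $w_i$ are nonzero. Since $T_1\leq K_1$, this proves the first claim.

For the second claim, let $\sigma$ be the flag $E_1<E_1E_2<\dots<E$. Each $E'\in E^K$ contains a unique flag projecting onto $\sigma$. Recording the coefficients of these flags defines a $K$-map from $M$ to the space of functions on $E^K$. Let $W$ be its image. Then $W$ contains the span $W_0$ of the functions $w_1\otimes\dots\otimes w_r$ on $\Sigma$, extended by zero.

Let $P$ and $P_0$ be the orthogonal projections onto $W$ and $W_0$, for the standard inner product. Since $K$ is transitive on $E^K$ and preserves $W$, all diagonal entries of $P$ equal $\dim W/|E^K|$. Since $W_0\subseteq W$, the diagonal entry of $P$ at $E$ is at least that of $P_0$, which is $\prod_i(1-1/m_i)$. Thus
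\[ \dim M\ \geq\ |E^K|\prod_i(1-1/m_i). \]
The function $\log(m-1)/\log m$ is increasing for $m\geq 2$, so $m_i-1\geq m_i^\theta$. Also $\prod_im_i\leq|E^K|$ and $\theta<1$. Therefore
\[ \prod_i(1-1/m_i)\ \geq\ \Bigl(\prod_im_i\Bigr)^{\theta-1}\ \geq\ |E^K|^{\theta-1}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
(1) Let $E\in\A_p(G)$ with $E\cap G^\circ=1$. Then $E\cap C=1$ and $E$ is not active, so $O_p(C_C(E))\neq 1$. Since $C_C(E)\normal C_{G^\circ}(E)$, also $O_p(C_{G^\circ}(E))\neq 1$. Now apply Lemma~\ref{lem:delete} with $N=G^\circ$.

(2) As $K$ centralizes $C$, we have $C_K(\Lambda)=C_K(G^\circ)$. This group acts trivially on $\A_p(G^\circ)$, and the inclusion in (1) is $G$-equivariant. So $C_K(\Lambda)\leq\Ker(G)$.

Conversely, let $K_1:=\Ker(G)$. By Corollary~\ref{cor:coprime}, $K_1\leq K$. Suppose that $K_1$ does not centralize $\Lambda$. Then $[K_1,E]\neq 1$ for some maximal active subgroup $E$. By Proposition~\ref{prop:cycles}, $K_1$ acts nontrivially on $M(K,E)$. Since $O_p(D_E)=1$, Theorem~\ref{thm:QC} gives $\tH_*(\A_p(D_E))\neq 0$. So by Proposition~\ref{prop:propagate}, $K_1$ acts nontrivially on $\tH_*(\A_p(G))$, a contradiction.

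(3) Again $b(D_E)\geq 1$ for every maximal active $E$. Proposition~\ref{prop:propagate}, and Proposition~\ref{prop:cycles} with $K_1=K$, give
\[ b(G)\ \geq\ \sum_E|E^K|^\theta\ \geq\ \Bigl(\sum_E|E^K|\Bigr)^\theta\ =\ n^\theta , \]
where the sums run over the $K$-classes of maximal active subgroups.
\end{proof}

\section{Producing active subgroups (for primes at least 5)}\label{sec:large}

In this section we prove Theorem~\ref{thm:main}(4), and then deduce the corollaries. We begin with a single simple group.

\begin{lemma}\label{lem:simple}
Let $p\geq 5$, and let $L$ be a simple group of order divisible by $p$, with $(L,p)\neq(\Sz(32),5)$. Let $\alpha\in\Aut(L)-\Inn(L)$ have order $p$. Then the coset $\Inn(L)\alpha$ contains an element $\beta$ of order $p$ such that:
\begin{enumerate}
\item[(a)] $O_p(C_L(\beta))=1$;
\item[(b)] every automorphism $\zeta$ of order $p$ which centralizes $\beta$ and $C_L(\beta)$ lies in $\gen{\beta}$.
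\end{enumerate}
\end{lemma}

\begin{proof}
We use Remark~\ref{rk:cfsg}.

\smallskip\noindent
\emph{Field automorphisms.} Suppose $\alpha\notin\Inndiag(L)$, and take $\beta:=\alpha$. Since $p$ divides $|L|$, it divides $|C_L(\beta)|$. This rules out the four solvable possibilities for $L_0$, as $p\geq 5$ and $(L,p)\neq(\Sz(32),5)$. So $C_L(\beta)$ is almost simple, and (a) holds.

For (b), some product $\zeta\beta^j$ lies in $\Inndiag(L)$, because $\Aut(L)/\Inndiag(L)$ has cyclic Sylow $p$-subgroups. This product lies in $\Inndiag(L_0)$ and centralizes $L_0$, so it is trivial.

\smallskip\noindent
\emph{Diagonal automorphisms.} Now let $L=\PSL_n^\epsilon(q)$, with $p\mid(n,q-\epsilon)$; thus $n\geq 5$ and $q\geq 4$. Put $L^*:=\PGL_n^\epsilon(q)$, and let $Z$ be the cyclic group of scalars, of order $q-\epsilon$. The determinant identifies $L^*/L$ with the cyclic group $Z/Z^n$. So it suffices to find one $\beta\in L^*-L$ of order $p$ satisfying (a) and (b), since some power of it lies in the coset of $\alpha$.

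We exhibit such a $\beta$, together with a normal subgroup $R$ of $J:=C_{L^*}(\beta)$, so that
\begin{equation}\label{eq:R}
R\leq L,\qquad R\text{ is quasisimple or a $p'$-group},\qquad C_J(R)\text{ is cyclic}.
\end{equation}

Suppose first that $(q-\epsilon)_p\leq n_p$. Let $\beta$ be the image of $\mathrm{diag}(\omega,1,\dots,1)$, where $\omega\in Z$ has order $p$. Here $Z^n$ is a $p'$-group, so $\beta\notin L$. We have $J\cong\GL_{n-1}^\epsilon(q)$, and $R:=\SL_{n-1}^\epsilon(q)$ satisfies \eqref{eq:R}.

Suppose instead that $(q-\epsilon)_p>n_p$. Put $m:=n/p$, and consider the field-extension subgroup $\GL_m^\epsilon(q^p)$ of $\GL_n^\epsilon(q)$. Let $t$ generate the Sylow $p$-subgroup of its center. The number $k:=(q^p-\epsilon)/(q-\epsilon)$ has $p$-part $p$. So $t$ has order $p(q-\epsilon)_p$, and its image $\beta$ in $L^*$ has order $p$. The determinant of $t$ is $t^{km}$, of order $p(q-\epsilon)_p/n_p$. This exceeds $|Z^n|_p$, so $\beta\notin L$.

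The group $J$ is $\GL_m^\epsilon(q^p)/Z$, extended by an element of order $p$ modulo this subgroup which induces the field automorphism. If $m\geq 2$, let $R$ be the image of $\SL_m^\epsilon(q^p)$. Then $C_J(R)$ is the image of the center, which is cyclic of order $k$. If $m=1$, let $T:=\GL_1^\epsilon(q^p)/Z$ and $R:=O_{p'}(T)$. Then $R\leq L$, since $|L^*:L|=p$. Also $R\neq 1$, since $k>p$. The field automorphism $u\mapsto u^{\epsilon q}$ fixes no nontrivial element of $R$, because $(k,q-\epsilon)=p$. So $C_J(R)=T$, and \eqref{eq:R} holds again.

By \eqref{eq:R}, $O_p(J)$ centralizes $R$, and $\gen{\beta}$ is the only subgroup of order $p$ in $C_J(R)$. As $\beta\notin L$, we get $O_p(C_L(\beta))\leq O_p(J)\cap L=1$. This is (a). The same observation gives (b) when $\zeta\in L^*$.

Finally suppose that $\zeta\notin L^*$. Then $\zeta$ is a field automorphism, $q=q_0^p$, and $R\leq C_{L^*}(\zeta)\cong\PGL_n^\epsilon(q_0)$. Consider the integer $q^{n-1}-\epsilon^{n-1}$ in the first case above, and $q^n-\epsilon^m$ in the second. It has the form $q_0^a\pm1$, with $a\geq p(n-1)>2n\geq 2p$. By Zsigmondy's theorem, it has a prime divisor $s$ modulo which $q_0$ has order $a$ or $2a$. This prime does not divide $q-\epsilon$, so it divides $|R|$. But it does not divide $|\PGL_n^\epsilon(q_0)|$, a contradiction.
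\end{proof}

\begin{lemma}\label{lem:product}
Let $p\geq 5$, and let $I\leq N$ be normal subgroups of a group $M$, with $C_N(I)=1$. Assume that $I$ is a direct product of simple groups of order divisible by $p$, none of which is $\Sz(32)$ if $p=5$. If $x\in M-N$ has order $p$, then some $y\in Nx$ of order $p$ has $O_p(C_N(y))=1$.
\end{lemma}

\begin{proof}
Choose $y\in Nx$ of order $p$ which centralizes as many simple factors of $I$ as possible.

Let $L$ be a factor normalized by $y$. Suppose that $l\in L$ is such that $ly$ induces an automorphism of $L$ of order dividing $p$. Then $(ly)^p$ lies in $L$ and centralizes $L$, so $ly$ has order $p$. Moreover $ly$ acts on the other factors as $y$ does.

This has two consequences. By maximality, $y$ induces no nontrivial inner automorphism on a factor. Also, without losing maximality, we may assume that each nontrivial automorphism induced by $y$ on a factor satisfies (a) and (b) of Lemma~\ref{lem:simple}.

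Now $D:=C_I(y)$ is the direct product of the groups $C_U(y)$, where $U$ runs over the products of the $\gen{y}$-orbits of factors. Each $C_U(y)$ is a simple factor, or a full diagonal subgroup of $p$ simple factors, or a centralizer as in (a). Hence $O_p(D)=1$.

Let $Q:=O_p(C_N(y))$. Both $Q$ and $D$ are normal in $C_N(y)$, so $[Q,D]\leq Q\cap D=1$. Suppose that $z\in Q$ has order $p$. We claim that $z$ acts on each $U$ as a power of $y$.

The group $C_U(y)$ projects nontrivially to exactly the factors in $U$, and $z$ centralizes it. So $z$ normalizes $U$. If $y$ centralizes $U$, then so does $z$. If $U$ is simple and not centralized by $y$, the claim is (b). Otherwise $U$ has $p$ factors. Since $z$ commutes with $y$, it permutes them as some $y^j$ does. Then $zy^{-j}$ normalizes each factor and centralizes a full diagonal subgroup, so it centralizes $U$. This proves the claim.

As $C_N(I)=1$, the element $z$ acts nontrivially on some $U$. After replacing $z$ by a power, it acts there as $y$ does. Then $yz^{-1}\in Nx$ has order $p$. It centralizes $U$, and also every factor centralized by $y$. This contradicts the choice of $y$, so $Q=1$.
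\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Put $Z:=K\cap C$, a central $p'$-subgroup of $C$. Every subnormal $p'$-subgroup of $C$ lies in $Z$, and $O_p(C)=1$. Hence $F(C)=Z$, and every component of $C$ has order divisible by $p$. Let $I$ be the product of these components. Since $F^*(C)=ZI$ is self-centralizing, $C_C(I)=Z$.

If $G$ is $p$-solvable, then $I=1$ and $C=Z$. In this case every member of $\A_p(G)$ is active.

In the other cases of (R), let bars denote images modulo $Z$. Then $\bar I$ is a direct product of simple groups as in Lemma~\ref{lem:product}; for $p=5$, note that $\Sz(32)$ has trivial Schur multiplier. As $I$ is perfect, the three subgroups lemma gives $C_{\bar C}(\bar I)=1$. Lemma~\ref{lem:product} yields $\bar y\in\bar C\bar x$ of order $p$ with $O_p(C_{\bar C}(\bar y))=1$.

Since $Z$ is a $p'$-group, $\bar y$ lifts to an element $y\in Cx$ of order $p$, and $C_C(y)$ maps onto $C_{\bar C}(\bar y)$ with $p'$-kernel. So $O_p(C_C(y))=1$, and $\gen{y}$ is active.
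\end{proof}

\begin{proof}[Proof of the corollaries]
For Corollary~\ref{cor:faithful}, parts (2) and (4) of Theorem~\ref{thm:main} show that $\Ker(G)$ centralizes $\Omega(G)$. Conversely, $C_G(\Omega(G))$ acts trivially on the poset.

Hence $G/C_G(\Omega(G))$ embeds in $\GL_{b(G)}(\QQ)$. By Minkowski's theorem \cite{Serre}, the order of a finite subgroup of $\GL_b(\QQ)$ divides $(2b)!$. When $G=\Omega(G)$ is centerless this bounds $|G|$, and so also $p$. This proves Corollary~\ref{cor:finite}.

For Corollary~\ref{cor:all}, part (2) gives $\Ker(G)\cap G^\circ\leq Z(G^\circ)$, and part (1) gives the reverse inclusion.

Corollary~\ref{cor:bounds}(1) is trivial if $p\nmid|G|$. Otherwise it is part (3), since in the $p$-solvable case all members of $\A_p(G)$ are active. Corollary~\ref{cor:bounds}(2) is Theorem~\ref{thm:QC} if $x\in C$. Otherwise take $y\in Cx$ as in part (4), and a maximal active subgroup $E$ containing $y$. Then
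\[ |K:C_K(x)|=|K:C_K(y)|\leq|K:C_K(E)|=|E^K|\leq n , \]
and part (3) applies.
\end{proof}

\section{Examples (for the primes 2, 3 and 5, and for Mersenne primes)}\label{sec:small}

We first show that (R) cannot be dropped at any prime below $7$.

\begin{example}\label{ex:small}
Choose a simple group $L$, and an automorphism $\alpha$ of order $p$, as follows:
\[
\begin{array}{c|c|c|c}
p & L & \alpha & C_L(\alpha)\\ \hline
2 & \mathrm{Alt}(6) & \text{a transposition} & \mathrm{Sym}(4)\\
3 & \PSL_2(8) & \text{a field automorphism} & \mathrm{Sym}(3)\\
5 & \Sz(32) & \text{a field automorphism} & C_5\rtimes C_4
\end{array}
\]
Every element of order $p$ in $L\gen{\alpha}-L$ has centralizer in $L$ of the type shown. For $p=2$ these elements are the transpositions and the triple transpositions. For $p=3,5$ they are field automorphisms, by \cite[Prop.~4.9.1]{GLS}. In each case the centralizer has a nontrivial normal $p$-subgroup.

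For a prime $q\equiv 1\pmod p$, let
\[ G_q:=(C_q\times L)\rtimes\gen{x}, \]
where $x$ has order $p$, acts faithfully on $C_q$, and acts as $\alpha$ on $L$. Then $O_p(G_q)=Z(G_q)=1$, and $G_q$ is generated by its elements of order $p$.

If $E\in\A_p(G_q)$ meets $L$ trivially, then $E$ has order $p$ and induces an outer automorphism on $L$. So $O_p(C_L(E))\neq 1$. By Lemma~\ref{lem:delete}, $\A_p(G_q)\simeq\A_p(L)$ for every $q$. Thus infinitely many groups $G_q$ share one homotopy type. Also $C_q$ acts trivially on homology, although it does not centralize $x$.
\donerk
\end{example}

Finally, the exponent $\theta$ cannot be improved in general.

\begin{example}\label{ex:sharp}
Suppose that $p=2$ or that $p$ is a Mersenne prime, so that there is a field $\mathbb{F}$ of order $p+1$. Let $G$ be the direct product of $r$ copies of $\mathbb{F}\rtimes\mathbb{F}^\times$. By \cite[Prop.~2.6]{Qui78}, $\A_p(G)$ is homotopy equivalent to the join of $r$ discrete sets of size $p+1$. Hence $b(G)=p^r$.

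There are $(p+1)^r$ maximal elementary abelian $p$-subgroups. An element of order $p$ which is nontrivial in every coordinate has $(p+1)^r$ conjugates under $O_{p'}(G)$. Since $((p+1)^r)^\theta=p^r$, equality holds in both parts of Corollary~\ref{cor:bounds}.
\donerk
\end{example}

\begin{thebibliography}{99}

\bibitem{Asc} M. Aschbacher, \emph{Finite Group Theory}, 2nd ed., Cambridge Univ. Press, 2000.

\bibitem{AK90} M. Aschbacher and P. B. Kleidman, On a conjecture of Quillen and a lemma of Robinson, \emph{Arch. Math.} 55 (1990), 209--217.

\bibitem{AS93} M. Aschbacher and S. D. Smith, On Quillen's conjecture for the $p$-groups complex, \emph{Ann. of Math.} 137 (1993), 473--529.

\bibitem{DR18} A. D\'iaz Ramos, On Quillen's conjecture for $p$-solvable groups, \emph{J. Algebra} 513 (2018).

\bibitem{DR} A. D\'iaz Ramos, Quillen's conjecture and unitary groups, arXiv:2303.15613.

\bibitem{DRM} A. D\'iaz Ramos and N. Mazza, A geometric approach to Quillen's conjecture, arXiv:2005.02658.

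\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{JMO} S. Jackowski, J. McClure and B. Oliver, Homotopy classification of self-maps of $BG$ via $G$-actions II, \emph{Ann. of Math.} 135 (1992), 227--270.

\bibitem{OAI} OpenAI, Rational homology and Quillen's conjecture, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem{Pit21} K. I. Piterman, An approach to Quillen's conjecture via centralizers of simple groups, arXiv:2003.06384.

\bibitem{Pit26} K. I. Piterman, Components in characteristic $p$ and Quillen's conjecture, arXiv:2607.27500.

\bibitem{PSV} K. I. Piterman, I. Sadofschi Costa and A. Viruel, Acyclic $2$-dimensional complexes and Quillen's conjecture, arXiv:1907.02141.

\bibitem{PS22} K. I. Piterman and S. D. Smith, Eliminating components in Quillen's conjecture, \emph{J. Algebra} 607 (2022).

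\bibitem{PS24} K. I. Piterman and S. D. Smith, Some results on Quillen's conjecture via equivalent-poset techniques, \emph{J. Comb. Algebra} 9, 265--387; arXiv:2204.13055.

\bibitem{Qui78} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.

\bibitem{Segev} Y. Segev, Quillen's conjecture and the kernel on components, \emph{Comm. Algebra} 24 (1996), 955--962.

\bibitem{SW} Y. Segev and P. Webb, Extensions of $G$-posets and Quillen's complex, \emph{J. Austral. Math. Soc. Ser. A} 57 (1994), 60--75.

\bibitem{Serre} J.-P. Serre, Bounds for the orders of the finite subgroups of $G(k)$, in \emph{Group Representation Theory}, EPFL Press, 2007, 405--450.

\bibitem{Symonds} P. Symonds, The orbit space of the $p$-subgroup complex is contractible, \emph{Comment. Math. Helv.} 73 (1998), 400--405.

\bibitem{Webb} P. J. Webb, A split exact sequence of Mackey functors, \emph{Comment. Math. Helv.} 66 (1991), 34--69.

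\end{thebibliography}

\end{document}
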